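# The Quantum Zeno Effect – Exact Limits on the Record of a Two-Level Atom, with and without Dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zeno effect of an individual atom is read from the lengths of its runs of "off" results. We prove that, for two levels and any drive, relaxation and probe, the distribution of these lengths is a mixture of those of an ideal atom, subject only to resonant driving and partial null measurement. This yields every linear inequality obeyed by the distribution, and the exact maximum probability of a run of any given length. For length two the maximum is 7/16, against 8/27 for an atom that is dephased in every cycle, and a gap persists at all greater lengths. The same reduction determines the precision limit of two-level clocks. It fails for three or more levels.

---

A measurement that finds nothing still changes the state of a quantum system. When repeated, such measurements hold back a driven transition, which is the quantum Zeno effect [1]. Its observation on an ensemble of ions [2] left room for an explanation by dephasing. Balzer, Huesmann, Neuhauser and Toschek therefore alternated drive and probe pulses on a single ion and registered every result [3]. They found uninterrupted runs of equal results to be geometrically distributed, as state reduction requires, and concluded that dephasing could not account for the retardation.

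The geometric law shows that the nutation is interrupted. But with a projective probe, the record of a two-level atom is a two-state Markov chain. The same chain results if noise erases the coherence after each drive pulse and the level is then read passively. A test that excludes dephasing must use a weaker probe. It also requires knowledge of the run statistics that are possible with coherence and without it.

Part of this problem has been studied under the name of the "one-tick sequence". Budroni, Vitagliano and Woods bounded the probability of a run for a classical bit, to within $10^{-4}$ and for up to twenty measurements, and gave a qubit model that exceeds their bound [4]. Semidefinite programs have supplied further classical bounds [5]. On the quantum side, numerical searches found no gain from using more than one Kraus operator per result [6]. For the shortest nontrivial run, "off, off, on", the maximum was located only between 0.437341 and 0.521219 [7]. Recent work on quantum clocks adopts a single Kraus operator as an ansatz and notes that its optimality is unproven [8].

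We reduce the run statistics of every two-level system to those of one ideal experiment. From this reduction we obtain the exact quantum limit for each run length, which we compare with the exact limit for a dephased atom. The results are analytical; no experiment or simulation is reported.

A cycle consists of driving, relaxation and one probing. The result "off" transforms the density matrix by a positive, trace-nonincreasing linear map $\mathcal E$ on $2\times2$ matrices. This map is the same throughout a run and is otherwise arbitrary. Complete positivity will not be needed. For any initial state $\rho$, the probability of exactly $q$ results "off" followed by "on" is

$$P_q=\operatorname{tr}[E\,\mathcal E^q(\rho)],\qquad E=1-\mathcal E^\dagger(1),\qquad q=0,1,2,\dots \tag{1}$$

We have $\sum_qP_q\le1$, since a run may be endless.

In the ideal experiment, the drive is a resonant pulse of area $\theta$. The probe detects the bright state $|g\rangle$ with probability $1-x^2$, where $0\le x<1$, and never responds to the dark state $|e\rangle$. A null result multiplies the bright amplitude by $x$. From one probing to the next, the unnormalized state vector is thus multiplied by

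$$K=\begin{pmatrix}u&-u'\\u'&u\end{pmatrix}\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad u=\cos\frac\theta2,\quad u'=\sin\frac\theta2 . \tag{2}$$

If the real unit vector $\psi$ arrives at the first probe, then $P_q=a_q^2$ with $a_q=\sqrt{1-x^2}\,\langle g|K^q|\psi\rangle$. The trace of $K$ is $s=(1+x)u$ and its determinant is $x$, so

$$a_{q+2}=s\,a_{q+1}-x\,a_q . \tag{3}$$

For $s^2\le4x$ we write $s=2\sqrt x\cos\vartheta$. When the inequality is strict, $a_q\propto x^{q/2}\cos(q\vartheta+\phi)$. For $0<\theta<\pi$ one has $2\vartheta<\theta$: the null results retard the nutation, and they bring it to a halt at $s^2=4x$ (compare [9]).

We call $(a_q^2)$ an *ideal law* if $a$ is real, $\sum a_q^2\le1$, and Eq. (3) holds with $0\le x\le1$ and $s^2\le4x$. Every normalized ideal law occurs in the experiment (2). Indeed, a nonzero square-summable solution requires $x<1$. Then $|u|=|s|/(1+x)<1$, and the choice of $\psi$ gives any pair $a_0,a_1$. Since $K^q\to0$, the total probability $\sum a_q^2$ equals $|\psi|^2$.

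Our main result is the following. *Every distribution (1) is a mixture of ideal laws:*

$$P_q=\int a_q^2\,d\nu(a)\qquad\text{for all }q, \tag{4}$$

*with a probability measure $\nu$ that does not depend on $q$.* Thus decay, phase noise, detuning and missed photons act on the run lengths like a random choice of pulse area, probe strength and initial state, made once per run for an atom free of all these imperfections.

We begin the proof with two reductions. The admissible sequences $a$ form a compact set under termwise convergence. The probability measures on this set are weakly compact, so the mixtures (4) are closed under termwise limits. We may therefore replace $\mathcal E$ by $(1-\varepsilon)\mathcal E+(\varepsilon/4)\operatorname{tr}(\cdot)\,1$ and let $\varepsilon\to0$ at the end. Further, it suffices to write $P_q$ as a superposition, with nonnegative weights, of sequences

$$x^q\,[1+\cos(q\Theta+\varphi)],\qquad 0<x<1 . \tag{5}$$

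Each of these is a multiple of an ideal law. After normalization their weights add up to $\sum P_q\le1$, and the remaining weight is put on $a=0$.

First we remove the overall decay. The modified map and its adjoint send nonzero positive matrices to positive definite ones. Brouwer's theorem, applied to $X\mapsto\mathcal E^\dagger(X)/\operatorname{tr}\mathcal E^\dagger(X)$, gives $X>0$ with $\mathcal E^\dagger(X)=x_1X$. Here $0<x_1<1$, because $\mathcal E^\dagger(1)\le1-\varepsilon/2$. The map

$$\Phi(\sigma)=x_1^{-1}X^{1/2}\,\mathcal E(X^{-1/2}\sigma X^{-1/2})\,X^{1/2}$$

is positive and preserves the trace. It acts on Bloch vectors as $r\mapsto Mr+n$ and sends the unit ball into its interior. Equation (1) becomes

$$P_q=N x_1^q\,(1+m\cdot r_q),\qquad r_{q+1}=Mr_q+n , \tag{6}$$

with $N\ge0$. The vectors $r_0$ and $m$ are the Bloch vectors of $X^{1/2}\rho X^{1/2}$ and $X^{-1/2}EX^{-1/2}$ after normalization, so $|r_0|,|m|\le1$.

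Next we use the S-lemma [10]. It states that if $f$ and $g$ are real quadratic polynomials, $g$ is positive somewhere, and $f\ge0$ wherever $g\ge0$, then $f\ge\mu g$ everywhere for some $\mu\ge0$. The corresponding description of maps that preserve a circular cone is due to Loewy and Schneider [11].

Take $f=1-|Mr+n|^2$ and $g=1-|r|^2$. On the ball, $f\ge\delta$ for some $\delta>0$. Apply the lemma to $f-\delta$ and raise the multiplier by $\delta/2$. Since $g\le1$, this gives $\mu>0$ with $f-\mu g\ge\delta/2$ everywhere, and the point $r=0$ shows that $\mu<1$. A nonnegative quadratic polynomial in three variables has a positive semidefinite $4\times4$ coefficient matrix. Hence there is an affine map $r\mapsto Cr+c\in\mathbb R^4$ such that

$$|Mr+n|^2+|Cr+c|^2=1-\mu+\mu|r|^2 . \tag{7}$$

The decisive step is to enlarge the Bloch ball so that the evolution sends its surface into itself. The construction is an affine version of the isometric dilation of a contraction [12]. On the Hilbert space $\mathbb R^3\oplus\mathbb R^4\oplus\mathbb R^4\oplus\cdots$ define

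$$V(r,y_1,y_2,\dots)=(Mr+n,\;Cr+c,\;\sqrt\mu\,y_1,\;\sqrt\mu\,y_2,\dots).$$

By Eq. (7), $|V(R)|^2=1-\mu+\mu|R|^2$ for every $R$. Comparison of the quadratic and linear terms shows that $V(R)=\sqrt\mu\,SR+b$, where $S$ is an isometry and $S^{T}b=0$. As a strict contraction, $V$ has a fixed point $R_*$. These identities give

$$|R_*|=1,\qquad S^{T}R_*=\sqrt\mu\,R_* . \tag{8}$$

Regard $r_0$ and $m$ as vectors of the large space by appending zeros. The first component of

$$V^q(r_0)=R_*+\mu^{q/2}S^q(r_0-R_*)$$

is $r_q$. Put $v=m+R_*$ and $w=r_0-R_*$. Writing $m=v-R_*$ and using Eq. (8), we obtain

$$1+m\cdot r_q=A+B\mu^q+\mu^{q/2}\,v\cdot S^qw , \tag{9}$$

where $A=1+m\cdot R_*$ and $B=1-r_0\cdot R_*$. Since $|m|,|r_0|\le1=|R_*|$, we have

$$|v|^2\le2A,\qquad |w|^2\le2B .$$

If $AB=0$, the last term of Eq. (9) vanishes. Then $P_q$ is geometric and of the form (5). Otherwise, complexify $S$ and extend it to a unitary operator. By the spectral theorem, $v\cdot S^qw=\int e^{iq\Theta}d\sigma(\Theta)$ for a complex measure of total variation at most $|v||w|\le2\sqrt{AB}$. Write $d\sigma=e^{i\varphi}d|\sigma|$ and take the real part. If necessary, raise the total mass to $2\sqrt{AB}$ by adding two cancelling terms with phases $0$ and $\pi$. With $x_2=\mu x_1$, it follows that $P_q/N$ is an average, over $\Theta$ and $\varphi$, of

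$$Ax_1^q+Bx_2^q+2\sqrt{AB}\,(x_1x_2)^{q/2}\cos(q\Theta+\varphi). \tag{10}$$

It remains to separate the two decay rates. The quantity $\kappa_q=\frac12\ln[Ax_1^q/(Bx_2^q)]$ is affine in $q$, and the coefficient of the cosine in (10) equals $(Ax_1^q+Bx_2^q)/\cosh\kappa_q$. The even probability density $1/[2\cosh(\pi\xi/2)]$, familiar from the three-lines theorem, has the Fourier transform $1/\cosh\kappa$. Hence the expression (10) equals

$$(Ax_1^q+Bx_2^q)\int_{-\infty}^{\infty}\frac{1+\cos(q\Theta+\varphi+\xi\kappa_q)}{2\cosh(\pi\xi/2)}\,d\xi .$$

This is a nonnegative superposition of sequences (5), and Eq. (4) is proved.

As a first consequence, all linear constraints on the run lengths can be stated at once. Let $g_q$ be bounded real numbers and $G(z)=\sum g_qz^q$. *The inequality $\sum g_qP_q\ge0$ holds for every two-level system if and only if*

$$|G(z)|\le G(|z|)\qquad\text{for all }|z|<1. \tag{11}$$

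On the sequence (5) the sum equals $G(x)+\operatorname{Re}[e^{i\varphi}G(xe^{i\Theta})]$. Condition (11) is therefore equivalent to the inequality for all ideal laws with $s^2<4x$. Those with $s^2=4x$ follow by slightly increasing $x$ at fixed $s,a_0,a_1$ and passing to the limit, with dominated convergence. Equation (4) covers all other systems. The analogous problem for nonnegative $2\times2$ matrices was treated in [13].

We now determine the largest value $Q_q$ of a single probability $P_q$, for $q\ge2$. By Eq. (4) it is attained in the ideal experiment. Put

$$h_q=x^{q/2}\,\frac{\sin(q+1)\vartheta}{\sin\vartheta}.$$

The Cayley–Hamilton theorem gives $K^q=h_{q-1}K+(h_q-sh_{q-1})\,1$. The first row of $K^q$ is thus $(h_q-uh_{q-1},\,-u'h_{q-1})$. The best $\psi$ is parallel to this row and yields

$$W_q=(1-x^2)\,(h_q^2-2uh_qh_{q-1}+h_{q-1}^2).$$

The determinant and the trace of $K^q$ supply the identities

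$$h_q^2-sh_qh_{q-1}+xh_{q-1}^2=x^q,\qquad 2h_q-sh_{q-1}=2x^{q/2}\cos q\vartheta .$$

Use the first to eliminate $h_{q-1}^2$ and the second to eliminate $h_{q-1}$. The result is that *the exact two-level limit is $Q_q=\max W_q$, where*

$$W_q=(1-x)\,x^{q-1}\left[1+x+Y^2-2Y\cos q\vartheta\right],\qquad Y=(1-x)\frac{\sin(q+1)\vartheta}{\sin\vartheta}. \tag{12}$$

The maximum runs over $0\le x\le1$ and $0\le\vartheta\le\pi/2$, since $W_q$ is unchanged by $\vartheta\to\pi-\vartheta$.

For $q=2$ one has $2\cos2\vartheta=Y/(1-x)-1$, and Eq. (12) can be rearranged as

$$W_2=\frac7{16}-\Big(x-\frac12\Big)^2\Big(x+\frac34\Big)-\Big(xY-\frac{1-x}2\Big)^2 . \tag{13}$$

Both subtracted terms vanish at $x=1/2$, $\vartheta=\pi/4$. Therefore $Q_2=7/16$, which closes the interval left in [7]. The optimal probe detects the bright state with probability $3/4$. The pulse has $\cos(\theta/2)=2/3$, and $\psi=(|g\rangle+2\sqrt5\,|e\rangle)/\sqrt{21}$.

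For long runs put $\gamma=q(1-x)$ and $\omega=q\vartheta$. Since $|Y|\le2\gamma$ and $x^{q-1}\le e^{-\gamma/2}$, the product $qW_q$ is uniformly small at large $\gamma$. For bounded $\gamma$, the difference between $Y$ and $y=\gamma\sin\omega/\omega$ tends to zero uniformly. This is clear for bounded $\omega$, and for large $\omega$ both are at most $\pi\gamma/(2\omega)$ in modulus. Consequently

$$\lim_{q\to\infty}qQ_q=\max_{\gamma,\omega\ge0}\;\gamma e^{-\gamma}\,(2+y^2-2y\cos\omega). \tag{14}$$

The choice $\gamma=3/2$, $\omega=2\pi/3$ shows that this constant exceeds 1.

These limits are to be compared with those of a *dephased* atom, whose coherence in some fixed basis is erased at some fixed stage of every cycle. Its drive, relaxation and probe remain arbitrary. Counting cycles from that stage, we have $P_q=p^TJ^q(1-J)\mathbf 1$. Here $p$ is a probability vector, $J$ is a substochastic $2\times2$ matrix, and $\mathbf 1=(1,1)^T$. The geometric statistics of [3] are of this kind. Let

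$$F(k)=\max_{0\le r\le1}r^k(1-r)=\frac{k^k}{(k+1)^{k+1}},$$

which decreases with $k$. *For a dephased atom the largest value of $P_q$ is*

$$C_2=\frac8{27},\qquad C_q=F(\lfloor q/2\rfloor)\quad(q\ge3). \tag{15}$$

These values are attained by the ladder and cyclic models of [4],

$$J=\begin{pmatrix}1/3&2/3\\0&1/3\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\r&0\end{pmatrix},$$

with a suitable initial level. For the upper bound we may assume, by continuity, that $J$ has positive entries and row sums below one. Its eigenvalues are then real, with $1>\lambda_1>|\lambda_2|$, and $\sum P_q=1$.

Suppose first that $\lambda_2\le0$. Then $P_{q+2}=\alpha P_{q+1}+\beta P_q$ with $\alpha=\operatorname{tr}J>0$, $\beta=-\det J\ge0$ and $r=\alpha+\beta<1$. Put $H(z)=(1-r)/(1-\alpha z-\beta z^2)$. The generating function of $P$ is $P_0+(P_1z+\beta P_0z^2)H(z)/(1-r)$, which is a convex combination of

$$zH(z)\qquad\text{and}\qquad 1-r'+r'z^2H(z),\qquad r'=\frac{\beta}{1-\alpha}\le r .$$

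Now $H$ describes the sum of $j$ independent steps of size one or two, where $j$ is drawn independently with probability $(1-r)r^j$. For a given infinite sequence of steps, at most one $j$ gives the total $k$, and it obeys $j\ge k/2$. The coefficient of $z^k$ in $H$ is therefore at most $(1-r)r^{\lceil k/2\rceil}$. In both components, the coefficient of $z^q$ is thus at most $F(\lfloor q/2\rfloor)$.

If $\lambda_2>0$, then $P_q=c_1\lambda_1^q+c_2\lambda_2^q$ with $c_1\ge0$ and $c_1+c_2\ge0$. As in an argument of Nazarov reported in [14], write $\lambda_1^q-\lambda_2^q=\int_{\lambda_2}^{\lambda_1}qr^{q-1}dr$. This exhibits $P$ as a mixture of the laws $(1-r)r^q$ and $q(1-r)^2r^{q-1}$. The first is at most $F(q)$, and the second is at most

$$D_q=\frac{4q}{(q+1)^2}\Big(\frac{q-1}{q+1}\Big)^{q-1}.$$

We have $D_2=8/27>F(1)$. The values $D_3,\dots,D_6$ are below $0.19,\ 0.14,\ 0.11,\ 0.10$, and hence below the respective bounds $1/4,\ 4/27,\ 4/27,\ 27/256$. For $q\ge7$,

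$$D_q\le\frac{4(3/4)^6}{q+2}<\frac{2}{e(q+2)}\le F(q/2)\le F(\lfloor q/2\rfloor).$$

This proves Eq. (15).

*The two limits differ at every length $q\ge2$.* For $q=2$ they are $7/16$ and $8/27$. For $q\ge3$, take $x^2=(q-1)/(q+1)$ and $\vartheta=\pi/(2q)$ in Eq. (12). Then $Y>0$ and $\cos q\vartheta=0$, so that

$$Q_q>(1-x^2)\,x^{q-1}=F\big((q-1)/2\big)\ge C_q .$$

Since $qC_q\to2/e$, the ratio $Q_q/C_q$ tends to a value above $e/2$.

One trajectory suffices for the test. Let the atom be prepared again after each "on", and let $k$ runs be recorded. For a dephased atom each run has length two with probability at most $8/27$, conditionally on the past. This remains true if the parameters drift from run to run. By the Azuma–Hoeffding inequality [15], the fraction of such runs exceeds $8/27+\delta$ with probability at most $e^{-2k\delta^2}$. Place the threshold midway between the two limits, at $\delta=61/864$. With 1000 runs, both the chance that a dephased atom passes and the chance that the optimal ideal atom fails are below $5\times10^{-5}$.

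The test needs no calibration of the drive or the probe. It does assume two levels and an unchanged map within a run, since a classical three-state counter has $P_2=1$.

Equation (4) also applies to continuous observation. Let $T$ be the time of the first count of any two-level system with a time-independent master equation, and assume $\langle T^2\rangle<\infty$. Let $\Lambda$ be the supremum of $\langle t\rangle^2/\langle t^2\rangle$ over the densities proportional to

$$e^{-t}\cos^2(\omega t+\phi),\qquad t\ge0,\quad\omega>0. \tag{16}$$

*Then $\langle T\rangle^2\le\Lambda\langle T^2\rangle$, and the constant is optimal.* It cannot be lowered, because the densities (16) occur for an ideal atom probed at rate 2 and driven at Rabi frequency $\sqrt{1+4\omega^2}$.

To prove the inequality, consider a sequence of normalized ideal laws with $x=e^{-\eta}\to1$ and $0\le\vartheta\le\pi/2$. Up to normalization,

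$$a_q=x^{q/2}\Big[\alpha\cos q\vartheta+\alpha'\frac{\sin q\vartheta}{\min(1,\vartheta/\eta)}\Big],\qquad\alpha^2+\alpha'^2=1,$$

where the quotient means $q\eta$ if $\vartheta=0$. Pass to a subsequence on which $\alpha$ and $\alpha'$ converge and $\vartheta/\eta\to\omega\in[0,\infty]$. With $t=q\eta$ we have $a_q^2\le(2+t)^2e^{-t}$.

For finite $\omega$, the Riemann sums $\eta\sum t^ka_q^2$, $k=0,1,2$, converge to the moments of a nonzero multiple of (16), or of a limit of such functions when $\omega=0$. For $\omega=\infty$, the oscillating part of $a_q^2$ contributes $O((\eta/\vartheta)^{k+1})$, because $|1-xe^{2i\vartheta}|\ge2\sqrt x\sin\vartheta$. The normalized moments then tend to those of $e^{-t}$, as do those of (16) for $\omega\to\infty$.

Hence, for each $\varepsilon>0$, there is $x_\varepsilon<1$ such that $\langle q\rangle^2\le(\Lambda+\varepsilon)\langle q^2\rangle$ whenever $x>x_\varepsilon$. For $x\le x_\varepsilon$ the mean is bounded by a constant $c_\varepsilon$. This follows from $a_q=h_{q-1}a_1-xh_{q-2}a_0$, with $|a_0|,|a_1|\le1$ and $|h_q|\le(q+1)x^{q/2}$. Thus

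$$\langle q\rangle\le\sqrt{(\Lambda+\varepsilon)\langle q^2\rangle}+c_\varepsilon$$

holds for all normalized ideal laws and, by concavity, for their mixtures. By Eq. (4) it holds for $q=\lfloor T/\tau\rfloor$, where $\mathcal E$ is the no-count evolution over a time $\tau$. Multiplying by $\tau$, and letting first $\tau$ and then $\varepsilon$ tend to zero, proves the claim.

In continuous time, the single-Kraus ansatz of [8] is therefore optimal among all two-level clocks. The least squared coefficient of variation in the family (16) has been computed numerically, as 0.2009, in the theory of matrix-exponential distributions [16]. With that value, the limit on $\langle T\rangle^2/\operatorname{Var}T$ is about 4.98.

The restriction to two levels is essential. *For every $d\ge3$ there is a dephased $d$-level atom whose run statistics are not a mixture of $d$-level statistics with a single "off" Kraus operator.* Let this atom start in level 1 and step through $1\to2\to\cdots\to d$ with results "off". From level $d$ it goes to level 2 with "off", goes to level 1 with "off", or gives "on", each with probability $1/3$. Then

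$$\sum_qP_qz^q=\frac{z^{d-1}/3}{1-z^{d-1}/3-z^d/3}.$$

Suppose that $P$ were such a mixture. After diagonalizing the initial states and the "on" effects, it would be a superposition of sequences $|a_q|^2$ with $a_q=\langle\chi|K^q|\psi\rangle$ and $d\times d$ matrices $K$. Almost every component must vanish wherever $P$ does, in particular for $q<d-1$ and for $d\le q\le2d-3$. By the Cayley–Hamilton theorem, each nonzero component then has the generating function

$$\sum_qa_qz^q=\frac{a_{d-1}z^{d-1}}{1-\alpha z^{d-1}-\beta z^d}.$$

Weight the components in proportion to $|a_{d-1}|^2$. Comparison at $q=2d-2$, $3d-3$ and $2d-1$ gives

$$\langle|\alpha|^2\rangle=\tfrac13,\qquad\langle|\alpha|^4\rangle=\tfrac19,\qquad\langle|\beta|^2\rangle=\tfrac13 .$$

The first two equations force $|\alpha|^2=1/3$ almost surely. It follows that $P_{3d-2}/P_{d-1}=\langle|2\alpha\beta|^2\rangle=4/9$. The actual ratio is $2/9$, which is a contradiction.

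In summary, the run statistics of any repeatedly probed two-level system are mixtures of those of a coherent nutation retarded by null measurements alone. This determines all linear bounds on the run-length distribution, the exact quantum limit for every length, and the precision limit of two-level clocks. Geometric runs, as produced by a projective probe, are compatible with complete dephasing. With a partial probe, runs of length two can occur with probability up to $7/16$, and any value above $8/27$ excludes every two-level model that loses its coherence in each cycle.

---

[1] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[2] W. M. Itano, D. J. Heinzen, J. J. Bollinger, and D. J. Wineland, Phys. Rev. A **41**, 2295 (1990).

[3] Chr. Balzer, R. Huesmann, W. Neuhauser, and P. E. Toschek, arXiv:quant-ph/0105004.

[4] C. Budroni, G. Vitagliano, and M. P. Woods, Phys. Rev. Research **3**, 033051 (2021); arXiv:2005.04241.

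[5] M. Weilenmann, C. Budroni, and M. Navascués, arXiv:2302.02918.

[6] L. B. Vieira and C. Budroni, Quantum **6**, 623 (2022); arXiv:2104.02467.

[7] L. B. Vieira, S. Milz, G. Vitagliano, and C. Budroni, Quantum **8**, 1224 (2024); arXiv:2305.19175.

[8] B. Olamaei, F. Meier, C. Budroni, P. Bakhshinezhad, and G. Vitagliano, arXiv:2608.26240.

[9] K. Snizhko, P. Kumar, and A. Romito, arXiv:2003.10476.

[10] I. Pólik and T. Terlaky, SIAM Rev. **49**, 371 (2007). The lemma is due to V. A. Yakubovich.

[11] R. Loewy and H. Schneider, J. Math. Anal. Appl. **49**, 375 (1975).

[12] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space* (North-Holland, 1970), Chap. I.

[13] G. Bharali and O. Holtz, SIAM J. Matrix Anal. Appl. **30**, 84 (2008); B. J. Clark and P. Paparella, arXiv:2109.13365.

[14] J. Norris, Y. Peres, and A. Zhai, arXiv:1408.0822, Lemma 3.3.

[15] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

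[16] G. Horváth, I. Horváth, and M. Telek, Stochastic Models **36**, 176 (2020).
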